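\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ON}{\mathsf{ON}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\KL}{\operatorname{KL}}

\title{Tight Prophet Inequalities for Matchoids\\ Beyond the Ex-Ante Benchmark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a $k$-matchoid constraint, an online algorithm can earn a $\frac1{k+1}$ fraction of the ex-ante relaxation of the prophet, and no algorithm can earn more than $O(1/k)$ of that relaxation in general. We compare with the prophet itself.

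Suppose the local matroids are arbitrary and have at most $D$ elements each, and let $\ell\approx\log(kD)$. The total number of elements is unrestricted. For all $\ell\le k/\log\log k$, we prove that the worst ratio between the prophet and the best online algorithm is
\[
\Theta\left(\min\left\{\frac{k}{\log k},\ \sqrt{\frac{k\ell}{\log(k/\ell)}},\ \frac{\ell^2}{\log\ell}\right\}\right).
\]
Taking $D=n$ settles the ratio for intersections of $k$ matroids on $n$ elements in this range. The ratio remains $o(k)$ for all $D=k^{o(k)}$. The last upper bound in the minimum holds for arbitrary downward-closed local constraints. In random order, the ratio is $\min\{k,\ell\}^{1-o(1)}$, so the two arrival models are polynomially separated. Our upper bounds come from an entropy argument and are not computationally efficient.
\end{abstract}

\section{Introduction}

In a prophet inequality problem, the elements of a set $N$ have independent nonnegative values with known distributions. They arrive one at a time, and an online algorithm must accept or reject each on arrival while keeping the accepted set feasible. Let $\ON$ be the largest expected reward of an online algorithm. Let $\OPT$ be the expected reward of a prophet who sees all values first. We call $\OPT/\ON$ the \emph{gap}; it is the reciprocal of the best competitive ratio.

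Kleinberg and Weinberg \cite{KW} showed that the worst gap for an intersection of $k$ matroids lies between $\Omega(\sqrt k)$ and $4k-2$. Determining it has been a recurring open problem \cite{CCFPW,SVW}. The upper bound was lowered to $(e+o(1))k$ in \cite{FSZ} and to $k+1$ for unit-capacity partition matroids in \cite{CCFPW}. MacRury, Nuti and Vondr\'ak \cite{MNV} recently proved $k+1$ for all $k$-matchoids. On the other side, Fotakis, Platanos and Tolias \cite{FPT} proved a lower bound of $\Omega(k/\log k)$, using an instance with $2^{\Theta(k^2)}$ elements.

The bound of \cite{MNV} holds against a fractional relaxation whose integrality gap is $\Omega(k)$, already on instances of size polynomial in $k$. No analysis against that relaxation can give $o(k)$. Saxena, Velusamy and Weinberg \cite{SVW} asked whether asymptotically better algorithms exist against the true prophet.

A second line of work ignores the structure of the constraint and measures the gap in terms of $n=|N|$. Rubinstein \cite{Rub} proved $O(\log^2n)$ for all downward-closed constraints. Following work of Rubinstein and Singla \cite{RS}, Zhang \cite{Zhang} showed that the truth is $\Theta(\log^2n/\log\log n)$. These bounds deteriorate as $n$ grows, even if every element interacts with only a few others.

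We show that the two lines describe the two ends of a single trade-off, and we determine that trade-off.

\subsection{Our Results}

A \emph{$(k,D)$-system} consists of downward-closed families $\mathcal I_h$ on ground sets $N_h\subseteq N$ with $|N_h|\le D$, where each element lies in at least one and at most $k$ of the sets $N_h$. A set $A$ is feasible if $A\cap N_h\in\mathcal I_h$ for all $h$. If every $(N_h,\mathcal I_h)$ is a matroid, we have a \emph{$(k,D)$-matchoid}. Throughout, $D\ge2$ and
\[
\ell:=1+\ln(2kD).
\]
Let $\Gamma(k,D)$ be the supremum of the gap over all $(k,D)$-matchoids, value distributions and fixed arrival orders.

\begin{theorem}\label{thm:main}
For all sufficiently large $k$ and all $D$ with $\ell\le k/\ln\ln k$,
\[
\Gamma(k,D)=\Theta(\rho),\qquad\text{where}\quad
\rho:=\min\left\{\frac{k}{\ln k},\ \sqrt{\frac{k\ell}{\ln(k/\ell)}},\ \frac{\ell^2}{\ln\ell}\right\}.
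\]
When $D\ge k$, the lower bound is attained by an intersection of at most $k$ partition matroids on at most $D$ elements.
\end{theorem}

An intersection of $k$ matroids on $n$ elements is a $(k,n)$-matchoid, so the theorem covers this case with $\ell=\Theta(\log n)$ for $n\ge k$. The middle regime is polynomially better than both earlier bounds. For example, with $k=\log^2n$ matroids they give $O(\log^2n/\log\log n)$, while the truth is $\Theta(\log^{3/2}n/\sqrt{\log\log n})$.

For larger local matroids we do not find the exact order, but the gap stays sublinear for a while.

\begin{theorem}\label{thm:sublinear}
As $k\to\infty$, we have $\Gamma(k,D)=O(k\ln\ln k/\ln k)$ if $D=2^{O(k)}$, and $\Gamma(k,D)=o(k)$ if $D=k^{o(k)}$.
\end{theorem}

The third term of $\rho$ needs no matroid structure.

\begin{theorem}\label{thm:local}
In every $(k,D)$-system and every fixed order, the gap is $O(\ell^2/\ln\ell)$.
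\end{theorem}

This replaces $n$ by $kD$ in the upper bound of \cite{Zhang}. For instance, consider hypergraph matching with edges of size $k$ and degrees polynomial in $k$, or independent sets in graphs of maximum degree $k$. In both cases the gap is $O(\log^2k/\log\log k)$ regardless of $n$, where \cite{MNV} gives $k+1$.

Our last theorem concerns the prophet secretary problem, in which the order is uniformly random.

\begin{theorem}\label{thm:random}
In random order, every $(k,D)$-system has gap $O(\ell)$. With $u:=\min\{k,\ell\}$, the worst random-order gap of a $(k,D)$-matchoid lies between $u\,e^{-O(\sqrt{\ln u})}$ and $O(u)$.
\end{theorem}

The new part is the bound $O(\ell)$. It was known with $\log n$ in place of $\ell$ \cite{RS}, and it is tight for $k=1$ by \cite{Zhang}. The rest follows from \cite{MNV,FPT}. Against the ex-ante benchmark the two arrival models differ by a constant factor. Against the prophet, at $k=\ell^3$, they have gaps $\Theta(\ell^2/\ln\ell)$ and $O(\ell)$.

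Our bounds also compare online and offline contention resolution on each individual input.

\begin{corollary}
Let the elements of a $(k,D)$-matchoid be active independently with probabilities $x_i$. Suppose an offline rule picks a feasible set of active elements containing each $i$ with probability at least $\alpha x_i$. Then, for every fixed order, there is an $\alpha/\Gamma(k,D)$-selectable online contention resolution scheme on this input.
\end{corollary}

Indeed, for any weights $v\ge0$ the prophet earns at least $\alpha\sum_iv_ix_i$, and the duality argument of Lee and Singla \cite{LS} applies.

\subsection{Our Techniques}

\paragraph{Upper bounds.}
Our algorithms use no prices. They generate a sparse random subset of a simulated prophet's solution, and they accept an element when its real value agrees with the simulation. This works if the subset does not predict its own members much better than the prior does. Simulations of this kind underlie the stationary schemes of Aminian, Niazadeh and Nuti \cite{ANN}. We control the prediction by an entropy potential, in the spirit of correlation rounding \cite{RT}. Separating the tail and grouping values into powers of two follows \cite{Rub}.

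The main new step is to simulate many value classes at once in arbitrary matroids. Each class uses its own independent copy of the prophet. The exchange axiom then limits what the small classes reveal about the large ones. In random order we instead treat larger values first, following the principle of \cite{RS}.

\paragraph{Lower bounds.}
We combine three known obstacles: incompatible groups \cite{BIK,KW}, layers in which small items encode the choices made for large ones \cite{RS,Zhang}, and levels in which small items use up resources needed by large ones \cite{FPT}. To match the upper bound, we keep the encoding a constant factor longer than a single group label. We also sparsify the resource bundles by a random construction.

\section{Preliminaries}

\subsection{Basic Notation}

We write $A+f$ and $A-f$ for adding and removing one member. In a matchoid, $\cl_h(A)$ is the closure of $A\cap N_h$ in the local matroid $h$. We use the exchange axiom: if $g\in\cl_h(A+f)\setminus\cl_h(A)$, then $f\in\cl_h(A+g)\setminus\cl_h(A)$.

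A \emph{$t$-sample} of a set keeps each member independently with probability $t$. Entropy $H$, mutual information $I$ and relative entropy $\KL$ use natural logarithms.

We delete all elements $i$ for which $\{i\}$ is infeasible. Two elements are \emph{neighbors} if they lie in a common $N_h$. Each element has at most $\Delta:=kD$ neighbors, counting itself. A union of feasible sets is feasible if no element of one is a neighbor of an element of another.

\subsection{Value Classes}

A \emph{pair} is $f=(i,c)$ with $i\in N$ and $c\in\mathbb Z$. It has \emph{class} $c$ and value $v_f:=2^c$. A set of pairs is feasible if its elements are distinct and form a feasible set. In a matchoid, this amounts to making the pairs of each element parallel in the local matroids containing that element. For a set $A$ of pairs, $A_c$ and $A_{>c}$ denote its members of class $c$ and of class greater than $c$.

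Below, each pair $f$ is \emph{active} with some probability $p_f$. For a random set $K$ of pairs with marginals $x_f=\bP[f\in K]$, put
\[
b(K):=\sum_{f:\,x_f>0}x_f\left(1+\ln\frac{p_f}{x_f}\right).
\]
Each term is nonnegative and increasing in $x_f$ as long as $x_f\le p_f$. Let $\pi$ be the law of a set that contains each pair $f$ independently with probability $p_f$. Finally, let $J:=\lceil5\ell\rceil$.

\begin{lemma}[Reduction]\label{lem:reduction}
Consider a $(k,D)$-system in either arrival model, with values $W_i$, and suppose $\ON<\OPT/14$. Then there is a finite set of pairs with activation probabilities $p_f\in(0,1)$ such that the following hold. Each element has at most one active pair, independently across elements. This pair is observed when the element arrives, and $(i,c)$ is active only if $W_i\ge2^c$. Moreover, there is a random feasible set $K$ of pairs such that
\begin{enumerate}
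\item[(i)] $V:=\sum_c2^c\,\E|K_c|\ge\OPT/7$;
\item[(ii)] $K$ can be coupled with $X\sim\pi$ so that $K\subseteq X$;
\item[(iii)] $\sum_c2^c\,b(K_c)\le\ell V$;
\item[(iv)] the classes of any two pairs of neighboring elements differ by less than $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W_i=Q_i(U_i)$ with $Q_i$ nonincreasing and $U_i$ uniform on $(0,1)$. The algorithm can generate $U_i$ from $W_i$. Put
\[
q:=\frac1{2\Delta},\qquad\tau_i:=Q_i(q),\qquad G:=\sum_i\E[W_i\one(U_i\le q)]\ge q\sum_i\tau_i.
\]
Accepting $i$ when $U_i\le q$ and no earlier neighbor $j$ has $U_j\le q$ earns at least $G/2$. Hence $G<\OPT/7$.

Call $i$ \emph{dominated} if some neighbor $j$ has $\tau_j>2\Delta^2\tau_i$. The sum of $\tau_i$ over dominated elements is at most $\sum_j\Delta\tau_j/(2\Delta^2)\le G$. Declare $(i,c)$ active if $i$ is not dominated, $U_i>q$, $W_i>q\tau_i$, and $2^c\le W_i<2^{c+1}$. Keep the pairs with $p_f>0$. They satisfy $q\tau_i/2<2^c\le\tau_i$. For pairs $(i,c)$ and $(j,c')$ of neighbors, this gives $2^c\le2\Delta^2\tau_j<8\Delta^32^{c'}$, which proves (iv).

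Elements with no active pair contribute at most $3G$ to $\OPT$: at most $G$ each from the cases $U_i\le q$, $i$ dominated, and $W_i\le q\tau_i$. Let $Y$ be a $\frac12$-sample of the active pairs, and let $K$ consist of the pairs in $Y$ whose element the prophet selects. Then $V\ge(\OPT-3G)/4\ge\OPT/7>G$, proving (i).

If we expose the pairs in any order, each $f$ belongs to $Y$ with conditional probability at most $(p_f/2)/(1/2)=p_f$. This proves (ii), and in particular $x_f\le p_f$.

Applying $1+\ln z\le z$ to $z=qp_f/x_f$ gives $x_f(1+\ln(p_f/x_f))\le x_f\ln(2\Delta)+qp_f$. Since $q\sum_fv_fp_f\le q\sum_i\tau_i\le G<V$, we obtain (iii).
\end{proof}

In all upper bound proofs we assume $\ON<\OPT/14$ and use the objects of this lemma.

\section{Prophet Inequality: Outlining Our Approach}

Let $Z$ be a $t$-sample of $K_c$. An online algorithm can collect most of $Z$ if, given the other members of $Z$, a typical member $f$ is present with probability at most $p_f$. Revealing $Z$ provides at most $t\,b(K_c)$ units of information about the remaining pairs, which on average is $t\ell$ units per member of $K_c$. Since activations are independent, it takes about $\ln(1/t)$ units to make one pair $1/t$ times more likely than $p_f$. Thus $t\approx\ln\ell/\ell$ is affordable. Using one class out of every $J$ gives Theorem~\ref{thm:local}.

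To use more classes, we let large pairs take priority over small ones. The absence of small pairs then hints at the presence of large ones. In a matchoid, if we take an $a/k$ fraction of the prophet's solution, the hint raises probabilities by a factor of only $e^{O(a)}$. A pair that can absorb this factor is called \emph{plentiful}. If much of the value is plentiful, the gap is $O(k/a)$.

The other pairs are \emph{scarce}, and revealing one of them costs only $a$ units of information rather than $\ell$. We can therefore sample them at rate $\ln a/a$, and one class out of every $J$ gives gap $O(\ell a/\ln a)$. Balancing the two cases gives the middle term of $\rho$. When $a$ is a small multiple of $\ln k$, there is not enough information to make many pairs scarce, and we get the first term.

\section{Prophet Inequality: Detailed Proofs}

\subsection{Online Simulation}

For a random feasible set $S$ of pairs with law $\mu$, define
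\[
\val(S):=\sum_fv_f\sum_{A\not\ni f}\min\{\mu(A+f),\ p_f\,\mu(A)\}.
\]
This is concave in $\mu$. Hence $\val(S)\ge\E\val(S\mid\Xi)$ for every random variable $\Xi$, where $S\mid\Xi$ refers to the conditional law.

\begin{lemma}[Simulation]\label{lem:sim}
In every fixed order, $\ON\ge\val(S)$. Moreover, if $S^c$ is a random feasible set of class-$c$ pairs for each $c$, then $\ON\ge\frac1J\sum_c\val(S^c)$.
\end{lemma}

\begin{proof}
The algorithm generates $S$ one element at a time. When $i$ arrives, let $z_f$ be the conditional probability that its pair $f$ belongs to $S$, given the part of $S$ generated so far. The algorithm draws the pair of $i$ in $S$, if any, from this law. It does so using a maximal coupling with the active pair of $i$, and accepts $i$ if the two pairs agree. The accepted set is feasible, and agreement on $f$ has probability $\E\min\{z_f,p_f\}$.

The part generated so far is a function of $S-f$. By Jensen's inequality,
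\[
\E\min\{z_f,p_f\}\ge\E\min\{\bP[f\in S\mid S-f],p_f\}\ge\sum_{A\not\ni f}\min\{\mu(A+f),p_f\mu(A)\}.
\]
For the second claim, run this algorithm separately for all classes in the best residue modulo $J$. By Lemma~\ref{lem:reduction}(iv), the runs use disjoint sets of elements and their union is feasible.
\end{proof}

\subsection{An Entropy Potential}

The \emph{defect} of a random set $R$ of pairs is
\[
\df(R):=\min\{\KL(X\,\|\,\pi):X\text{ is coupled with }R\text{ and }R\subseteq X\}.
\]
Passing to a random subset cannot increase the defect, and $\df(K)=0$.

\begin{lemma}[Defect]\label{lem:defect}
Let $R$ have marginals $r_f$.
\begin{enumerate}
\item[(a)] For $\eta>e$, we have $\sum_{f:\,r_f>\eta p_f}r_f\le\df(R)/(\ln\eta-1)$.
\item[(b)] If $Z$ keeps each $f\in R$ independently with probability $t_f<1$, then
\[
\E\df(R\setminus Z\mid Z)\le\df(R)+\sum_{f:\,r_f>0}t_fr_f\left(1+\ln\frac{p_f}{r_f}\right).
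\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ attain the defect, and put $z_f:=\bP[f\in X]\ge r_f$. As $\pi$ is a product measure, $\KL(X\|\pi)$ is at least the sum of the relative entropies of the coordinates. The term of $f$ is nonnegative and at least $z_f(\ln(z_f/p_f)-1)$. This proves (a).

For (b), generate $Z$ independently of $X$ given $R$, and let $p(A):=\prod_{f\in A}p_f$. Given $Z=A$, redraw the coordinates of $X$ in $A$ from $\pi$. The result contains $R\setminus A$. Its relative entropy with respect to $\pi$ equals that of $X\mid Z=A$ with respect to $\pi$ conditioned on containing $A$. Therefore
\[
\E\df(R\setminus Z\mid Z)\le\E\ln\frac{\bP[X\mid Z]\,p(Z)}{\pi(X)}=\df(R)+I(X;Z)+\sum_ft_fr_f\ln p_f.
\]
The binary entropy function satisfies $z\ln(1/z)\le h(z)\le z\ln(1/z)+z$. Hence
\[
I(X;Z)\le H(Z)-H(Z\mid R)\le\sum_f\bigl(h(t_fr_f)-r_fh(t_f)\bigr)\le\sum_{f:\,r_f>0}t_fr_f\left(1+\ln\frac1{r_f}\right).\qedhere
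\]
\end{proof}

If $Z$ is a $t$-sample of $R$ and $f\notin A$, then
\begin{equation}\label{eq:insert}
\bP[Z=A+f]=\frac t{1-t}\,\bP[f\in R\mid Z=A]\,\bP[Z=A].
\end{equation}

\begin{lemma}[One class]\label{lem:one}
Let $R$ be a random feasible set of class-$c$ pairs, and let $Z$ be a $t$-sample of $R$ with $t\le1/20$. Then
\[
\val(Z)\ge2^c\,t\left(\E|R|-\frac{2\bigl(\df(R)+t\,b(R)\bigr)}{\ln(1/t)}\right).
\]
\end{lemma}

\begin{proof}
Put $y_f:=\bP[f\in R\mid Z]$ and $\eta:=(1-t)/t$. By \eqref{eq:insert}, $\val(Z)=2^c\,\E\sum_{f\notin Z}\min\{y_f/\eta,p_f\}$. We have $\E\sum_{f\notin Z}y_f=(1-t)\E|R|$. By both parts of Lemma~\ref{lem:defect}, the pairs with $y_f>\eta p_f$ contribute at most $(\df(R)+t\,b(R))/(\ln\eta-1)$ to this expectation. Drop them, and use $(1-t)(\ln\eta-1)\ge\frac12\ln(1/t)$.
\end{proof}

We will use the following for $z\ge2$, which holds because $\ln z\le\sqrt z$:
\begin{equation}\label{eq:t}
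t=\frac{\ln z}{20z}\quad\Longrightarrow\quad t\le\frac1{20},\qquad\frac2{\ln(1/t)}\le\frac4{\ln z},\qquad\frac{2tz}{\ln(1/t)}\le\frac15.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Apply Lemma~\ref{lem:one} to each $K_c$ with $t=\ln\ell/(20\ell)$. By \eqref{eq:t} and Lemma~\ref{lem:reduction}(iii), the resulting values sum to at least $\frac45tV$. Lemma~\ref{lem:sim} gives $\ON\ge\frac45tV/J$.
\end{proof}

\subsection{The Algorithm for Matchoids}

Now assume that the system is a matchoid. Fix $a\ge2$ and put
\[
s:=\lceil2\log_2a\rceil+10,\qquad\gamma:=\frac1{40s},\qquad\delta:=\frac{2as}k.
\]
We assume $\delta\le1/20$. Note that $20\gamma\delta k=a$ and $k\delta2^{-s}\le1/40$.

Fix an order $\prec$ on pairs in which larger classes come first. For a feasible set $L$ and any set $A$ of pairs, define
\[
R_c(L,A):=\{g\in L_c:\ g\notin\cl_h(A_{>c}\cup L_{\prec g})\text{ for every local matroid $h$ containing }g\}.
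\]
We construct a random set $S$ by going through the classes in decreasing order. For class $c$:
\begin{enumerate}
\item Draw an independent copy $K^c$ of the whole set $K$, and put $R_c:=R_c(K^c,S_{>c})$.
\item Let $Z_c$ be a $\delta$-sample of $R_c$.
\item \emph{Mark} $c$ independently with probability $\gamma$. Put $S_c:=Z_c$ if $c$ is marked, and $S_c:=\varnothing$ otherwise.
\end{enumerate}
No member of $S$ is spanned by its predecessors in any local matroid, so $S$ is feasible.

For $f\notin Z_c$ of class $c$, let $y_f:=\bP[f\in R_c\mid S_{>c},Z_c]$. Call $f$ \emph{plentiful} if
\[
\frac\delta{1-\delta}\,e^a\,y_f\le p_f,
\]
and \emph{scarce} otherwise. Let $P$ and $Q$ be the expectations of $\sum_fv_fy_f$ over plentiful and scarce pairs, respectively.

\begin{lemma}\label{lem:mass}
$P+Q\ge0.9V$.
\end{lemma}

\begin{proof}
Contracting a set $A$ lowers the rank of an independent set by at most $|A|$. So in each local matroid $h$, at most $|A\cap N_h|$ members $g\in L$ lie in $\cl_h(A\cup L_{\prec g})$. Summing over $h$ gives $|L_c|-|R_c(L,A)|\le k|A_{>c}|$.

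Use this bound if none of the classes $c+1,\dots,c+s$ is marked, and use $|R_c|\ge0$ otherwise. We get
\[
\E|R_c|\ge(1-s\gamma)\E|K_c|-k\delta\sum_{c'>c+s}\E|K_{c'}|.
\]
Hence $P+Q=(1-\delta)\sum_c2^c\,\E|R_c|\ge(1-\delta)(1-s\gamma-k\delta2^{-s})V\ge0.95^2V$.
\end{proof}

The next lemma is the only place where we use the exchange axiom. For $f\notin A$, let $j_c(f,L,A):=|R_c(L,A)\setminus R_c(L,A+f)|$ count the class-$c$ pairs that $f$ displaces.

\begin{lemma}[Displacement]\label{lem:displace}
For all $f$, $L$ and $A$, we have $\sum_cj_c(f,L,A)\le k$.
\end{lemma}

\begin{proof}
For $g\in L$ of class $c$, let $C_g:=A_{>c}\cup L_{\prec g}$. If $g$ is displaced, then $g\in\cl_h(C_g+f)\setminus\cl_h(C_g)$ for some $h$. This local matroid contains $f$, and exchange gives $f\in\cl_h(C_g+g)\setminus\cl_h(C_g)$. Since $C_g+g\subseteq C_{g'}$ whenever $g\prec g'$, this happens for at most one $g$ per local matroid.
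\end{proof}

\begin{lemma}[Plentiful pairs]\label{lem:plenty}
$\ON\ge\frac a{20k}\left(P-\frac V{10}\right)$.
\end{lemma}

\begin{proof}
Fix $f$ of class $c$. Let $\omega$ record all marks and the copies $K^{c'}$ with $c'<c$. Let $\mu(A,\omega)$ be the joint law of $S$ and $\omega$. For $A\not\ni f$, put
\[
j(A,\omega):=\sum_{c'<c\text{ marked}}j_{c'}(f,K^{c'},A).
\]
Given $\omega$ and $S_{>c'}=A_{>c'}$, a marked class $c'<c$ produces $A_{c'}$ with probability
\[
\one[A_{c'}\subseteq R]\ \delta^{|A_{c'}|}(1-\delta)^{|R|-|A_{c'}|},\qquad\text{where }R=R_{c'}(K^{c'},A).
\]
Adding $f$ to $A$ can only shrink $R$. Combining this with \eqref{eq:insert} for class $c$, whenever $\mu(A+f,\omega)>0$ we have
\[
\mu(A+f,\omega)=\frac\delta{1-\delta}\,y_f\,(1-\delta)^{-j(A,\omega)}\,\mu(A,\omega).
\]
Here $y_f$ is evaluated at $S_{>c}=A_{>c}$ and $Z_c=A_c$. If $f$ is plentiful there and $j(A,\omega)\le10\gamma k$, then $(1-\delta)^{-j(A,\omega)}\le e^{20\gamma\delta k}=e^a$, and so $\mu(A+f,\omega)\le p_f\mu(A,\omega)$. Summing over $\omega$ and $A$, the coefficient of $v_f$ in $\val(S)$ is at least
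\begin{equation}\label{eq:two}
\bP[f\in S,\ f\text{ is plentiful at }S-f]-\bP[f\in S,\ j(S-f,\omega)>10\gamma k].
\end{equation}
By \eqref{eq:insert}, the first term is at least $\gamma\delta\,\E[y_f\one(f\notin Z_c,\ f\text{ plentiful})]$.

Consider the second term. For $c'<c$, both the event $f\in S$ and the function $j_{c'}(f,\cdot\,,S-f)$ are determined by $S_{>c'}$. The copy $K^{c'}$ and the mark of $c'$ are independent of $S_{>c'}$ and of each other. We may therefore replace every $K^{c'}$ by one copy $L$ of $K$ that is independent of $S$. Lemma~\ref{lem:displace} then gives
\[
\E[\one(f\in S)\,j(S-f,\omega)]=\gamma\,\E\Bigl[\one(f\in S)\sum_{c'<c}j_{c'}(f,L,S-f)\Bigr]\le\gamma k\,\bP[f\in S].
\]
By Markov's inequality, the second term of \eqref{eq:two} is at most $\bP[f\in S]/10\le\gamma\delta x_f/10$. Thus $\val(S)\ge\gamma\delta(P-V/10)$, and Lemma~\ref{lem:sim} finishes the proof.
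\end{proof}

\begin{lemma}[Scarce pairs]\label{lem:scarce}
Let $t:=\ln a/(20a)$ and $\eta:=(1-\delta)/(\delta e^a)$. Then
\[
\ON\ge\frac tJ\left(\frac45Q-\frac{4\delta\ell V}{\ln a}\right),\qquad\text{and}\qquad Q\le\frac{\delta\ell V}{\ln\eta-1}\quad\text{if }\eta>e.
\]
\end{lemma}

\begin{proof}
Given $S_{>c}$, the set $R_c$ is a subset of a copy of $K$. So it has defect zero and marginals at most $x_f$. Let $R'_c$ be the set of scarce pairs in $R_c\setminus Z_c$, and let $\Xi_c:=(S_{>c},Z_c)$. Lemma~\ref{lem:defect}(b) gives
\[
\E\df(R'_c\mid\Xi_c)\le\delta\,b(K_c),\qquad\text{so}\qquad\sum_c2^c\,\E\df(R'_c\mid\Xi_c)\le\delta\ell V.
\]
Given $\Xi_c$, the marginals of $R'_c$ are the numbers $y_f>\eta p_f$ for scarce $f$. The second claim now follows from Lemma~\ref{lem:defect}(a).

A scarce pair has $1+\ln(p_f/y_f)\le1-\ln\eta\le a$, so $b(R'_c\mid\Xi_c)\le a\,\E[|R'_c|\mid\Xi_c]$. Apply Lemma~\ref{lem:one} to $R'_c$ conditionally on $\Xi_c$, and use the concavity of $\val$ together with \eqref{eq:t}. The values of the $t$-samples of the sets $R'_c$ sum to at least $t(\frac45Q-4\delta\ell V/\ln a)$. The first claim follows from Lemma~\ref{lem:sim}.
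\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and \ref{thm:sublinear}]
The term $\ell^2/\ln\ell$ is Theorem~\ref{thm:local}. For the other terms, note that $s=\Theta(\ln a)$. By Lemmas~\ref{lem:mass} and \ref{lem:plenty}, if $Q\le V/2$ then the gap is $O(k/a)$.

First take $a:=\sqrt{(k/\ell)\ln(k/\ell)}$. As $k/\ell\ge\ln\ln k$ is large, we have $\delta\le1/20$ and $\delta\ell=2as\ell/k\le(\ln a)/40$. If $Q>V/2$, Lemma~\ref{lem:scarce} gives $\ON\ge0.3\,tV/J$. In either case, the gap is
\[
O\left(\frac ka+\frac{\ell a}{\ln a}\right)=O\left(\sqrt{\frac{k\ell}{\ln(k/\ell)}}\right).
\]

Next take any $a$ with $2\le a\le\frac14\ln k$ and $8as\ell\le k\ln k$. For large $k$, we have $\delta\le1/20$ and $\eta\ge e\sqrt k$. Lemma~\ref{lem:scarce} gives $Q\le2\delta\ell V/\ln k\le V/2$, so the gap is $O(k/a)$. We can choose $a=\Theta(\ln k)$ if $\ell\le k/\ln\ln k$. We can choose $a=\Theta(\ln k/\ln\ln k)$ if $\ell=O(k)$, and $a\to\infty$ if $\ell=o(k\ln k)$.
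\end{proof}

\section{Prophet Secretary}

We prove the bound $O(\ell)$ of Theorem~\ref{thm:random}. The bound $O(k)$ for matchoids is in \cite{MNV}.

Divide the classes into \emph{bands} of $J$ consecutive classes. By Lemma~\ref{lem:reduction}(iv), we can run separate algorithms on all even bands or on all odd bands. It suffices to give an algorithm for each band so that the rewards sum to $\Omega(V/\ell)$.

\paragraph{A target process.}
Fix a band. Split the time interval $[0,1]$ into $J$ equal windows, one per class, with larger classes first. During the window of class $c$, reveal each member of $K_c$ independently at rate $\theta:=1/20$. Let $Z(s)$ be the set revealed by time $s$. Put $y_f(s):=\bP[f\in K\mid Z(s)]$ for $f\notin Z(s)$, and $y_f(s):=0$ otherwise.

Given $Z(s)$, the times of the past revelations are independent of $K$. So $Z$ is a Markov chain on feasible sets that adds a pair $f$ of the current class at rate $\theta y_f(s)$.

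In the window of class $c$, the set $Z(s)$ keeps members of $K$ with probability at most $\theta/J$, and keeps none of class below $c$. Lemma~\ref{lem:defect} with $\eta=20$ gives
\[
\E\sum_{f\text{ of class }c}\min\{\theta y_f(s),p_f\}\ge\theta\left(\Bigl(1-\frac\theta J\Bigr)\E|K_c|-\frac{\theta}{J(\ln20-1)}\sum_{c'\ge c}b(K_{c'})\right).
\]
Also $\sum_c2^c\sum_{c'\ge c}b(K_{c'})\le2\ell V$. Summing over the classes of all bands and using $J\ge5\ell$, we obtain
\begin{equation}\label{eq:rate}
\sum_fv_f\int_{\text{window of }f}\E\min\{\theta y_f(s),p_f\}\,ds\ge\frac{\theta V}{2J}.
\end{equation}

\paragraph{Running the process online.}
Assign the sorted values of $|N|$ independent exponential clocks of rate one to the successive arrivals. After its real arrival, give each element simulated arrivals at rate one, with fresh values. Each pair $f$ now arrives active according to an independent Poisson process of rate $p_f$.

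When $f$ arrives active in its window, add it to the state with probability $\min\{1,\theta y_f(s)/p_f\}$. During that window, also add $f$ at rate $\max\{\theta y_f(s)-p_f,0\}$, by thinning a private Poisson clock. The state then has the law of $Z$. Accept an element if one of its pairs is added at its real arrival. The accepted set is feasible.

Fix $f=(i,c)$, a time $s\le1$, and a state $A$ from which $f$ can be added. Then $A$ contains no pair of $i$. Consider a second run with the same randomness but with all arrivals of $i$ deleted. If the first run is in state $A$ at time $s$, so is the second. The second run is independent of the arrivals of $i$, and the runs agree if $i$ has not yet arrived. Hence
\[
\bP[Z(s)=A,\ i\text{ has not arrived by time }s]\ge e^{-s}\,\bP[Z(s)=A].
\]
The expected rewards of the bands therefore sum to at least $1/e$ times the left side of \eqref{eq:rate}. This is $\Omega(V/\ell)$, as required.\qed

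\section{Tightness}

Notation other than $k,D,\ell,\rho$ is local to this section. All partition matroids have unit capacities.

\begin{proposition}\label{prop:lower}
Let $L,B,T$ be positive integers with $2^B\le L$. There is an instance with gap at least $LBT/316$ whose constraint is an intersection of
\[
O\bigl(LBT(L\ln L+\ln T)+4^BL^2\bigr)
\]
partition matroids on $n$ elements, where $\ln n=O\bigl(T(\ln L+\ln\ln(3T))+L\ln L\bigr)$.
\end{proposition}

\subsection{The Construction}

Choose a prime $p$ with $2^BL\le p\le2^{B+1}L$, and put
\[
\varepsilon:=\frac1{6BTp^{8L}},\qquad w:=\lceil L\ln(1/\varepsilon)\rceil,\qquad M:=12w^2B2^B.
\]

\paragraph{Slots.}
There are $T$ \emph{levels}, and level $t$ consists of $wM^{T-t}$ \emph{blocks}. A block is a complete binary tree with depths $0,\dots,B-1$, and each node has $L$ \emph{slots}. The slots of level $t$ and depth $b$ form a \emph{layer}. Split this layer into $w$ \emph{rows} of size $2^bLM^{T-t}$. Let $n_0$ be the total number of slots.

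\paragraph{Identities.}
An \emph{identity} for a node is a vector over $\F_p$. It consists of a \emph{label} of length $2L$ and, for the ancestor at each distance $d\ge1$, a \emph{guess} of length $\lceil2L/d^2\rceil$. Its total length is at most $8L$, so we regard it as a polynomial of degree less than $8L$.

For each node $u$ and each $d$, assign disjoint sets of $\lceil2L/d^2\rceil$ points of $\F_p$ to the $2^d$ descendants of $u$ at distance $d$. This is possible as $p\ge2^BL$. A descendant's guess is \emph{correct} if it lists the values of the identity of $u$ at the assigned points.

\paragraph{Types.}
A \emph{type} picks one slot from every row. Call a set $U$ of slots \emph{heavy} if its densities in the layers sum to at least $1/L$. We need a multiset $\Sigma$ of types with two properties:
\begin{enumerate}
\item[(1)] a uniform member of $\Sigma$ picks a uniform slot in each row;
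\item[(2)] every heavy set is avoided by at most a $6\varepsilon$ fraction of $\Sigma$.
\end{enumerate}
A uniformly random type avoids a given heavy set with probability at most $e^{-w/L}\le\varepsilon$. Draw $\lceil n_0/\varepsilon\rceil$ independent types. By a Chernoff bound, (2) fails for a given set with probability at most $2^{-6n_0}$, so some outcome satisfies (2) for all sets.

Now identify each row with a cyclic group, and replace each type by its $2^BLM^{T-1}$ simultaneous cyclic shifts. Every row size divides this number, so (1) holds. Shifts preserve heaviness, so (2) still holds.

\paragraph{Elements.}
An element consists of a slot, an identity for that slot's node, and a member of $\Sigma$. It is active independently with probability $1/(L^2|\Sigma|)$. Its value is the reciprocal of the size of its layer if it is active, and zero otherwise. An element of level $t$ \emph{occupies} its own slot and the slots that its type picks on the levels below $t$. A set is feasible if
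\begin{enumerate}
\item[(A)] no slot is occupied twice;
\item[(B)] its elements at the same node have the same identity; and
\item[(C)] whenever it has elements at a node and at a descendant of that node, the descendant's guess is correct.
\end{enumerate}
The levels arrive in the order $1,\dots,T$. Within a level, deeper nodes arrive first.

\paragraph{Representation.}
Condition (A) takes one partition matroid per row, so $wBT$ in total. Within a block, (B) and (C) consist of $O(2^BL)$ conditions of one form: the elements in certain slots each carry a symbol in $\F_p$, and all selected ones must carry the same symbol.

Number the slots of the block by distinct members of $\F_p$. For each $z\in\F_p\setminus\{0\}$, partition the elements concerned by the value of $(\text{slot number})+z\cdot(\text{symbol})$, leaving all other elements as singletons. Two elements in different slots share a part for some $z$ exactly when their symbols differ. Different blocks use the same matroids by taking direct sums. So (B) and (C) take $O(2^BLp)=O(4^BL^2)$ matroids.

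Since $w=O(L(L\ln L+\ln T))$ and $n\le n_0p^{8L}|\Sigma|$, the size bounds of Proposition~\ref{prop:lower} follow.

\subsection{The Prophet}

\begin{lemma}
$\OPT\ge BT/4$.
\end{lemma}

\begin{proof}
Process each block from the root down, giving every node an identity whose guesses are correct. Call a label \emph{full} if each of the node's $L$ slots has an active element with the resulting identity. Each of the $p^{2L}$ labels is full independently with probability at least $(2L^2)^{-L}\ge p^{-2L}$. So a full label exists with probability at least $1-1/e$. In that case, use it and choose a uniformly random such element in each slot. Otherwise use any label and choose nothing.

The chosen set satisfies (B) and (C). Given which slots are filled, the chosen types are independent and uniform on $\Sigma$. Discard a chosen element if it shares a slot with another chosen element of the same or a higher level. What remains is feasible.

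Levels $t$ and above have at most $2w2^BLM^{T-t}$ slots, and each row of level $t'$ has at least $LM^{T-t'}$ slots. By (1), a chosen element of level $t$ is discarded with probability at most
\[
\frac{2w2^B}M+\sum_{t'<t}wB\cdot\frac{2w2^B}{M^{t-t'}}\le\frac{6w^2B2^B}M=\frac12.
\]
The first term accounts for its own slot and the sum for the slots of its type. Each of the $BT$ layers thus contributes at least $(1-1/e)/2>1/4$.
\end{proof}

\subsection{Online Algorithms}

\begin{lemma}
$\ON\le79/L$.
\end{lemma}

\begin{proof}
We may assume that only active elements are accepted. A node is \emph{touched} if an element is accepted there, and the \emph{value} of a node is the value of one active element at it. A node is \emph{pinned} if, for some $d$, at least $4d^2$ of its descendants at distance $d$ are touched. This is decided before its own elements arrive. At a pinned node, (C) prescribes the identity at $8L$ or more points, so at most one identity can be accepted. The expected number of active elements with a given identity at a node is $1/L$.

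Let $Y_t$ be the reward from level $t$. Let $\beta_t\le Y_t$ be the total value of the touched, unpinned nodes of that level. We first claim that
\begin{equation}\label{eq:beta}
\beta_t\le25/L\qquad\text{and}\qquad\E[Y_t\mid\text{earlier levels}]\le3\,\E[\beta_t\mid\text{earlier levels}].
\end{equation}
The touched nodes in the subtree of an unpinned node have total value at most $1+\sum_d4d^22^{-d}=25$ times its own. The topmost touched, unpinned nodes form an antichain, and an antichain in a level has total value at most $1/L$. This proves the first bound.

After the first acceptance at a node, (B) allows at most $1/L$ further acceptances in expectation. So unpinned nodes contribute at most $2\E\beta_t$. A deepest touched descendant of a pinned node is unpinned, and the ancestors of a node have total value at most $2^B$ times its own. Hence the pinned nodes have total value at most $2^B\beta_t$, and they contribute at most $(2^B/L)\E\beta_t\le\E\beta_t$. All these expectations may be conditioned on earlier levels, which proves \eqref{eq:beta}.

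Call level $t$ \emph{open} if $\sum_{t'<t}\beta_{t'}<1/L$. The sum of $\beta_t$ over open levels is at most $26/L$. By \eqref{eq:beta}, the expected reward from open levels is at most $78/L$.

If level $t$ is not open, the own slots of the elements accepted on earlier levels form a heavy set. By (2) and (A), each slot of level $t$ has at most $6\varepsilon p^{8L}|\Sigma|$ acceptable elements. Each layer of such a level yields at most $6\varepsilon p^{8L}/L^2=1/(BTL^2)$ in expectation. These levels contribute at most $1/L$ in total.
\end{proof}

The two lemmas prove Proposition~\ref{prop:lower}.

\subsection{Choosing the Parameters}

An intersection of at most $k$ partition matroids on $n\le\max\{k,D\}$ elements is a $(k,D)$-matchoid. This is clear if $n\le D$. If $n\le k$, use a rank-one matroid for each conflicting pair of elements and a free matroid for each single element. As $\max\{k,D\}\ge\sqrt{kD}$, for large $\ell$ it suffices to arrange $\ln n\le\ell/3$.

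\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix a small constant $\zeta>0$, let $k$ be large, and put
\[
L:=\Bigl\lceil\max\bigl\{\zeta\rho/\ell,\ \sqrt{\ln k}\bigr\}\Bigr\rceil,\qquad B:=\Bigl\lfloor\frac{\log_2L}4\Bigr\rfloor,\qquad T:=\Bigl\lfloor\frac{\zeta^2\rho}{LB}\Bigr\rfloor.
\]
Recall that $\ell\ge\ln k$, which also gives $\rho\ge\ln k$. We claim that
\begin{equation}\label{eq:params}
\rho L\ln L=O(k),\qquad L\ln L=O(\zeta\ell),\qquad L^{5/2}=o(k),\qquad T\ge1.
\end{equation}
If $L=\lceil\sqrt{\ln k}\rceil$, these follow from $\ln k\le\rho\le k/\ln k$. Otherwise $L\le2\zeta\rho/\ell$. Then $L\le\sqrt{k/\ell}$ and $L\le2\zeta\ell/\ln\ell$, and the claims follow from these bounds and $\rho^2\le k\ell/\ln(k/\ell)$.

We have $LBT=\Theta(\zeta^2\rho)$, so the gap in Proposition~\ref{prop:lower} is $\Omega(\rho)$. By \eqref{eq:params} and $\rho\ln T\le k$, the number of matroids is $O(\zeta^2k)+o(k)\le k$. Since $L\ge\sqrt{\ln k}$, we have $\ln L+\ln\ln(3T)=O(B)$. Finally $BT\le\zeta\ell$, so $\ln n=O(BT+L\ln L)=O(\zeta\ell)\le\ell/3$.
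\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:random}]
Take $m^m$ groups of $m$ elements, with independent Bernoulli values of mean $1/m$, and allow any set inside a single group. The prophet earns $\Omega(m)$, and an online algorithm earns at most $2$ in any order. Fotakis, Platanos and Tolias \cite{FPT} proved that this constraint is an intersection of $m\,e^{O(\sqrt{\ln m})}$ partition matroids. For large $u$, take $m=\lfloor u\,e^{-C\sqrt{\ln u}}\rfloor$ with a large constant $C$. Then there are at most $k$ matroids, and $\ln n=(m+1)\ln m\le\ell/3$.
\end{proof}

\section{Conclusion}

We have determined the adversarial-order gap of $(k,D)$-matchoids up to a constant factor whenever $\ell\le k/\ln\ln k$. In particular, linear dependence on $k$ would require local matroids with $k^{\Omega(k)}$ elements.

Two questions remain. First, we do not settle the case of unrestricted $D$, where for arbitrary matroids the bounds are still $\Omega(k/\log k)$ and $k+1$. Second, our algorithms compute conditional probabilities for the prophet's solution and do not run in polynomial time. The efficient guarantees of \cite{MNV} are not superseded in that respect.

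\end{document}
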